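# The graph grabbing game on bipartite graphs: less than one half, but a positive fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seacrest and Seacrest conjectured that the first player in the graph grabbing game can secure half of the weight of every connected bipartite graph of even order. We give a counterexample on 52 vertices and show that her share can be held to $1/4+\varepsilon$. We also prove the weak form of the conjecture: she can always secure an absolute positive fraction.

## 1. Introduction

Let $G$ be a connected graph with nonnegative vertex weights $w$. In the *graph grabbing game*, Alice and Bob alternately remove a non-cut vertex of the remaining graph and collect its weight. Alice moves first.

**Previous results.** Micek and Walczak [9] proved that Alice can secure $1/4$ of every tree of even order. Seacrest and Seacrest [10] improved this to $1/2$ and posed the following conjecture.

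**Conjecture.** Alice can secure half of the weight of every connected bipartite graph of even order.

Egawa, Enomoto and Matsumoto [5] proved it for complete bipartite graphs with trees attached. Boriboon and Kittipassorn [1] proved it for blow-ups of trees with trees attached, and for blow-ups of cycles. Eoh and Choi [6] and Hollom [8] proposed stronger conjectures. The conjecture was open even for weights in $\{0,1\}$ [8], and was still reported open in August 2026 [2]. Gągol, Micek and Walczak [7] record as open the weak form, which asks for any positive constant in place of $1/2$. For general graphs of even order there is no such constant [4, 9].

**New results.** We settle both forms.

**Theorem 1.** There is a connected bipartite graph on 52 vertices, with weights in $\{0,1\}$ and total weight 26, on which Bob can secure at least 14.

**Theorem 2.** For every $\varepsilon>0$ there is a connected bipartite graph of even order, with weights in $\{0,1\}$, on which Bob can hold Alice to at most a $1/4+\varepsilon$ fraction of the weight.

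**Theorem 3.** On every weighted connected bipartite graph of even order, Alice can secure at least a $10^{-9}$ fraction of the weight.

Theorem 1 also refutes the $\{0,1\}$-weighted conjecture of Eoh and Choi and the conjecture proposed by Hollom, since both forbid only induced subgraphs that contain odd cycles. We do not determine the optimal constant, and we have not optimized $10^{-9}$.

**Method.** The guiding idea is the *condensation* of Brown and Brown [3, §2]. In their games, three consecutive vertices of weights $a,m,b$, with $m$ maximal, act as one vertex of weight $a-m+b$. Thus a stack $0,m_1,0,\dots,m_k,0$ acts as a single move of cost $m_1+\dots+m_k$. In our counterexamples Bob makes Alice share such costly moves with him. For Theorem 3 we condense every position and use a potential function on the condensed graph. In [3] an available vertex stays available, which fails here, so we prove everything we need.

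We also borrow the attachment of weightless leaves from [4, 9], play on a pseudorandom core from [4], and the restriction to one colour class from [9].

Two elementary facts about a connected graph $G$ are used throughout.

- **(F1)** If $u$ is non-cut, and $v$ is a cut vertex of $G$ but not of $G-u$, then $G-v$ has exactly two components, one of which is $\{u\}$.
- **(F2)** If $G'$ is a nonempty connected subgraph, every component of $G-V(G')$ contains a non-cut vertex of $G$. (Take a vertex of the component farthest from $G'$.)

## 2. An explicit counterexample

For a connected bipartite graph $H$, form $H^+$ by attaching a new leaf to each vertex. Give the vertices of $H$ weight 1 and the new leaves weight 0. Then $H^+$ is bipartite and has even order.

The *core* $K$ is the remaining part of $H$. To *expose* a core vertex is to take its leaf. While $|K|\ge2$, a core vertex is available exactly when it is exposed and non-cut in $K$. On Bob's turn, the number of exposed core vertices is odd.

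Bob uses two rules.

1. If a core vertex is available, take one, preferring the one Alice has just exposed.
2. Otherwise, expose a cut vertex of $K$, if possible.

If neither applies, he is *stuck*. The exposed vertices are then exactly the cut vertices of $K$, so their number is odd. When stuck, he *offers* a non-cut vertex by exposing it.

Apart from the last core vertex, Alice can take a core vertex only if Bob exposed it, or if it was a cut vertex of $K$ when she exposed it. Also, Bob gets at least one of the last two core vertices.

Now let $H$ consist of the 13 points and 13 lines of the projective plane of order 3. Join a point to a line when they are **not** incident. Recall that each line has four points and each point lies on four lines.

**Lemma 4.** Suppose $K$ has at least 8 lines, or at least 7 lines and at least 4 points. Then every cut vertex $z$ of $K$ is a point with a pendant line, that is, a line of $K$ that misses $z$ and contains all other points of $K$. In particular, if $K$ has a cut vertex, it has at most 5 points.

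*Proof.* Suppose $K-z$ splits into two parts with no edges between them, each containing a point. The lines in either part pass through all points of the other.

If one part contains two points, then $K$ has at most $1+4+1=6$ lines. Otherwise $K-z$ has just two points $p,p'$, and its lines are among the seven through $p$ or $p'$. If $z$ is a line, then the line $pp'$ is absent, since it would have no neighbour. So $K$ has at most 7 lines and at most 3 points.

Both cases are excluded. Hence some component of $K-z$ is a single line. ∎

**Proof of Theorem 1.** While $|K|\ge13$ and both classes have at least 6 vertices, Lemma 4 and its dual show that $K$ has no cut vertex. So Bob takes every vertex that Alice exposes. If $|K|$ reaches 12 in this way, he has 14. Otherwise, by duality, we may assume that 5 points and at least 8 lines remain, and that Bob has taken all other core vertices.

The *second stage* lasts while at least 2 points and at least 8 lines remain. During it, extend Rule 2: when only two points remain, Bob exposes any unexposed point. When stuck, he offers a pendant line. He is never stuck with two points, since they would be the only two cut vertices.

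Bob is stuck at most once in this stage. Indeed, suppose he offers a line $L$ pendant at $p$ and is later stuck again. Then $L$ is gone and at least three points remain. If $p$ remains, it is exposed, hence cut, and its pendant line must be $L$. If $p$ is gone, all remaining points lie on $L$, so any pendant line must be $L$. Both are impossible. Thus Alice takes at most one line in this stage.

If the stage ends with 7 lines, Bob has at least 8 points and 5 lines.

Otherwise it ends with one point, and hence at most 9 lines, so Bob has at least 3 lines. Let $u,v$ be the last two of the five points. At most one of the other three was ever a cut vertex in this stage. For suppose $p$ and $p'$ both were, and $p$ was removed first. The pendant line at $p$ shows that $p'$ lies on $uv$, while the pendant line at $p'$ shows that it does not. So Alice has taken at most two points, and Bob has at least 10.

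In both cases Bob has at least 13, and he still gets one of the last two core vertices. ∎

## 3. Holding Alice to one quarter

### The graph

Fix $0<\varepsilon<1/2$. Put $J=\lceil1/\varepsilon\rceil$ and $q_j=\varepsilon2^{-j}$ for $1\le j\le J$. Let $n$ be a large multiple of $J$.

Take classes $A,B$ of size $n$. In each class, give $n/J$ vertices the label $q(v)=q_j$, for each $j$. Join $a\in A$ to $b\in B$ independently with probability $1-e^{-q(a)q(b)}$. Write $q(U)=\sum_{v\in U}q(v)$ and
$$f(u,v)=\frac1J\sum_j(1-e^{-uq_j})e^{-vq_j}.$$
This function increases in $u$ and decreases in $v$. Since $q_je^{-vq_j}\le2\int_{q_j/2}^{q_j}e^{-vy}\,dy$, we have
$$f(u,v)\le\varepsilon u,\qquad f(u,v)\le2\varepsilon u/v\quad(v>0).\tag{1}$$

Edge probabilities are bounded below independently of $n$. Choose a large constant $s$, and then a larger constant $r$. Hoeffding's inequality and a union bound give a connected outcome $H$ with the following properties, for either class.

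- **(Q1)** Any $s$ vertices of the class have at most $\varepsilon n$ common non-neighbours in the other class.
- **(Q2)** Given any $r$ vertices of the class, at most $\varepsilon n$ vertices of the other class have at most $s$ neighbours among them.
- **(Q3)** For disjoint subsets $U,V$ of the class with $|U|+|V|\le r$, the number of vertices with a neighbour in $U$ and none in $V$ is $nf(q(U),q(V))+o(n)$, uniformly.

We play on $H^+$, with Bob following Rules 1 and 2.

### First phase

This phase lasts while both classes of $K$ have more than $r$ vertices. Call a core vertex *cheap* if it has at most $s$ neighbours in $K$, or if its class has at most $3\varepsilon n$ vertices in $K$. Apply (Q2) to $r$ vertices of each class that survive the phase. It follows that at most $8\varepsilon n$ vertices are ever cheap in this phase.

Let $z$ be a cut vertex, and suppose a component $S$ of $K-z$ contains a non-cheap vertex, say in $B$. Then $S$ contains at least $s$ vertices of $A$. By (Q1), the other components contain at most $\varepsilon n$ vertices of $B$. Hence $S$ contains more than $\varepsilon n\ge s$ vertices of $B$, and the other components contain at most $\varepsilon n$ vertices of $A$. So at most one component contains a non-cheap vertex.

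By (F2), Bob can therefore offer a cheap vertex whenever he is stuck, and he does so.

### Second phase

By symmetry, assume the first phase ends with $K\cap A=X_0$, where $|X_0|=r$. Write $X$ for the current set $K\cap A$. Extend Rule 2 so that Bob also exposes any unexposed vertex of $X$. When he is stuck, every vertex of $X$ is thus a cut vertex. He then plays as follows.

**(a)** Suppose that for some $z$, at least two components of $K-z$ meet $X$. Among them he chooses $S$ minimizing $q(S\cap X)$, and offers a vertex of $S$ that is non-cut in $K$. It lies in $B$.

**(b)** Otherwise no vertex of $B$ is cut. So $|X|$ is odd, and each vertex of $X$ has a pendant neighbour in $K$. Bob keeps a *target* in $X$ until it is removed. If he has no target, he chooses one with the least label. He offers a pendant neighbour of the target.

**Offers of type (a).** Once $q(X)\le1$, at most $\varepsilon n+o(n)$ vertices of $B$ remain, by (1) and (Q3). Number the earlier offers of type (a) by $i=1,2,\dots$, with corresponding $X_i,S_i,z_i$. Put
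$$D_i=S_i\cap X_i,\qquad U_i=D_i\setminus\bigcup_{j<i}D_j,\qquad V_i=X_i\setminus(D_i\cup\{z_i\}).$$
Since $q(V_i)\ge q(D_i)$ and all labels are at most $1/4$, we have $q(V_i)\ge q(X_i)/3$.

Let $Z_i$ consist of the core vertices present at offer $i$ that have a neighbour in $U_i$. Except possibly for $z_i$, they have no neighbour in $V_i$. Hence
$$|Z_i|\le6\varepsilon n\,q(U_i)/q(X_i)+o(n).$$
At most $r$ of the sets $U_i$ are nonempty. The $i$th offered vertex has a neighbour in $D_i$, so it lies in $Z_1\cup\dots\cup Z_i$.

Let $k$ be the first index with $q(U_1\cup\dots\cup U_k)\ge q(X_k)$, or the last index if there is none. As $q(X_i)$ is nonincreasing, $\sum_{i\le k}q(U_i)/q(X_i)\le2$. Thus $Z_1\cup\dots\cup Z_k$ has at most $12\varepsilon n+o(n)$ vertices.

A vertex offered later and outside this union has a neighbour in $X_k$ and none in $U_1\cup\dots\cup U_k$. By (1), there are at most $2\varepsilon n+o(n)$ of these. In total, type (a) accounts for at most $15\varepsilon n+o(n)$ offers.

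**Offers of type (b).** For $a\in X_0$, let $L(a)$ consist of the vertices of $X_0$ removed after $a$. Let $P(a)$ consist of the neighbours of $a$ in $H$ with no neighbour in $L(a)$. The sets $P(a)$ are disjoint subsets of $B$, and
$$|P(a)|=nf\bigl(q(a),q(L(a))\bigr)+o(n)\le\varepsilon n+o(n).$$
Every vertex offered for the target $a$ lies in $P(a)$.

Let $a_1,\dots,a_m$ be the targets in order. Since $|X|$ is odd at each choice, some non-target $a_i'\in X_0$ is removed between the choices of $a_i$ and $a_{i+1}$. For $i\le m-2$, the vertex $a'_{i+1}$ is removed after $a_i$, and $q(a'_{i+1})\ge q(a_i)$. Therefore
$$|P(a_i)|\le|P(a'_{i+1})|+o(n).$$
So type (b) accounts for at most $n/2+2\varepsilon n+o(n)$ offers.

**Proof of Theorem 2.** Every core vertex Alice takes was offered, was once a cut vertex of $K$, lies in $X_0$, or is the last core vertex.

By (F1), a cut vertex becomes non-cut only when a pendant neighbour is removed. In the first phase that neighbour is cheap. In the second phase one of the two vertices lies in $X_0$. So at most $8\varepsilon n+2r$ vertices are ever cut.

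Alice therefore gets at most $n/2+33\varepsilon n+o(n)$ out of $2n$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 4. Alice secures a positive fraction

Let $A,B$ be the colour classes of $G$, with $w(B)\ge w(G)/2$. Reset the weights on $A$ to zero.

### 4.1. Recording the play

Call a nonempty connected induced subgraph *closed* if all its $B$-vertices are cut vertices. In a closed graph with more than one vertex, each non-cut vertex $a$ determines a *step*.

- If removing $a$ leaves a closed graph, the step removes just $a$. It is a *flip*, of weight 0.
- Otherwise, by (F1), $a$ is a leaf whose neighbour $b$ becomes non-cut. The step removes both. It is a *sacrifice*, of weight $w(b)$.

By (F1), the result is closed in both cases. Only flips change the parity of the order.

**Lemma 5.** If $G'\subsetneq G''$ are closed, a sequence of steps leads from $G''$ to $G'$.

*Proof.* It suffices to find one step that keeps $G'$. Each component of $G''-V(G')$ contains a non-cut vertex $a$. Its step keeps $G'$ unless it sacrifices some $b\in G'$, in which case the component is $\{a\}$. If this happened for every component, $G'$ would arise by deleting these leaves, and such a $b$ would be non-cut in $G'$. ∎

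Whenever a $B$-vertex is available, Alice takes a heaviest one. Her other turns occur at closed graphs of even order, called *decision positions*. There she selects a step and takes its $A$-vertex.

We record the play as a sequence of steps, starting at the first decision position $G_0$. If the next decision position is contained in the result of her selected step, record that step as *Alice's*. In either case, use Lemma 5 to reach the next decision position, and call the added steps *Bob's*. After the last decision position, record her selected step, followed by arbitrary steps of Bob down to a single vertex.

By (F1), each $B$-vertex Bob takes either weighs no more than the $B$-vertex Alice has just taken, or is the vertex sacrificed in one of Alice's steps. Consequently, if Bob's steps have total weight $P$, then
$$\text{Alice's score}\ \ge\ \tfrac12\bigl(w(B)-w(G_0)+P\bigr).\tag{2}$$
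If there is no decision position, she gets at least $w(B)/2$. It remains to make $P$ a fixed fraction of $w(G_0)$.

### 4.2. Condensation

In a closed graph, call a $B$-vertex a *link* if its degree is 2, and a *hub* otherwise. Links lie on no cycle. The components left by deleting all hubs are trees of odd order, which we call *nodes*. The *cost* $c(x)$ of a node is its total weight. In the terms of [3], the node condenses to one vertex of weight $-c(x)$.

Contracting the nodes gives a simple bipartite graph $\Gamma$, in which every hub is a cut vertex of degree at least 3. A non-cut node is an *end*. All edges from an end to hubs start at one of its vertices, since otherwise a link would lie on a cycle. So any end can be reduced to a single vertex by sacrifices.

For each hub adjacent to a leaf of $\Gamma$, designate one such leaf as its *stub*. Keep the designation until that leaf is removed or merged. All other nodes are *proper*. Each hub has at least two proper neighbours.

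At a decision position $\Gamma$ has a hub, by parity. It also has a proper end: delete all stubs and take a non-cut node in an end-block.

There are four kinds of step.

- A *payment* sacrifices a link. It lowers one cost and leaves $\Gamma$ unchanged.
- A *deletion* removes a hub $b$ and its stub. Here $\Gamma-b$ has two components.
- A *stub flip* removes only the stub of a hub $b$. Here $\Gamma-b$ has at least three components.
- A *proper flip* removes a proper end.

A removed node is always a single vertex, of cost 0. After a flip, each hub whose degree has fallen to 2 is condensed with its neighbours. After any step, new stubs are designated.

Call a proper flip at $x$ *bundled* if there is a node $y$ such that every hub adjacent to $x$ has exactly three neighbours: $x$, $y$ and its stub.

**Lemma 6.** After a step, every end is an old stub or contains an old proper end. The only possible exception is the node containing $y$ after a bundled flip.

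*Proof.* Payments are trivial. Let $x$ be the removed node, and let $Y$ be a new end of neither kind. Then $Y$ contains an old proper node $y$, which was a cut node.

A component of $\Gamma-y$ not containing $x$ contains a hub that survives. Since $Y$ is an end, the component $C$ containing $x$ must be entirely removed or absorbed into $Y$. This is impossible in a deletion, because the deleted hub has a proper neighbour other than $y$.

So the step is a flip, and all hubs in $C$ have degree 3 and are adjacent to $x$. The other nodes of $C$ are therefore ends. They lie in $Y$, so they are stubs. Hence the flip is bundled. ∎

### 4.3. The potential

Put $\eta=10^{-4}$. Alice maintains a nondecreasing *scale* $t$, initially 0. For a hub $b$, define
$$s(b)=\begin{cases}\min(t,c(x))&\text{if $b$ has stub $x$},\\ t&\text{if $b$ has no stub},\end{cases}\qquad \mu(b)=s(b)+\eta w(b).$$
A hub *crosses* a partition of a set of nodes if it has neighbours in at least two parts. A *cut* is a partition of all proper nodes into two nonempty parts. Its *value* is the sum of $\mu$ over its crossing hubs.

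**Cells.** Call two hubs equivalent if no node separates them. The equivalence classes are *cells*. Distinct nodes adjacent to a cell $Q$ lie in distinct components of $\Gamma-Q$. Indeed, no single node could separate $Q$ from a hub on a path joining two of them.

Thus each bipartition of the proper neighbours of $Q$ extends to a cut crossed only by hubs of $Q$. Let $\lambda(Q)$ be the least value of such a cut. It depends only on the incidences and $\mu$-values of $Q$.

The hubs adjacent to an end lie in one cell. When that end is removed, call this cell *active*. Every other cell survives with the same incidences, since paths between its hubs use no outside hub, and no two of its neighbours merge.

**Levels.** Each hub has a *level* $h(b)\le t$, initially 0. While $b$ has no stub, $h(b)=t$. While it has a stub, $h(b)$ is frozen. For $0<u\le t$, put
$$B_u=\{b:h(b)\ge u\},\qquad \rho(u)=\#\text{components}(\Gamma-B_u)-|B_u|-1.$$
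Every hub is a cut vertex of $\Gamma$, so deleting a further hub always increases the number of components. Hence $\rho\ge0$, and raising a level does not decrease $\rho$. Condensing a hub of degree 2 leaves $\rho$ unchanged.

Write $b_x$ for the hub of a stub $x$, and $z^+=\max(z,0)$. Define
$$\begin{aligned}V={}&2\sum_{\text{nodes }x}c(x)+\sum_{\text{hubs }b}\bigl[\eta w(b)+\min(w(b),5s(b))\bigr]\\&+\int_0^t\rho(u)\,du+\sum_{\text{cells }Q}\min(t,\lambda(Q))\\&-2\sum_{\text{stubs }x}(h(b_x)-c(x))^+-8\sum_{\text{proper ends }x}(t-c(x))^+.\end{aligned}$$
We call the terms on the last line *penalties*.

**Lemma 7.** The potential changes as follows.

1. Designating a stub does not decrease $V$. Neither does raising $t$ to the least cost of a proper end.
2. A payment of weight $\omega$ has $\Delta V\ge-10\omega$.
3. Deleting $b$ has $\Delta V\ge h(b)-2\eta w(b)$. If the active cell splits into several cells, this bound improves by $\min(t,\lambda')$, where $\lambda'$ is the least cut value just after the deletion.
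4. A stub flip at $b$ has $\Delta V\ge h(b)+\min(w(b)/2,4t)$.
5. A proper flip has $\Delta V\ge0$. If it is not bundled, then $\Delta V\ge6t$.

*Proof.* (1) Let $x$ become a stub, and put $d=(t-c(x))^+$. Its penalty falls from $8d$ to $2d$. The hub term falls by at most $5d$. Each new cut extends to an old cut with the same crossing hubs, so the cell term falls by at most $d$. Raising $t$ as stated increases no penalty and decreases no other term.

(2) For a stub, the cost, hub, cell and penalty terms lose at most $2\omega$, $5\omega$, $\omega$ and $2\omega$. For any other node, the loss is at most $2\omega+8\omega$.

For the remaining parts, note that condensing $b$ adds $2w(b)$ to the cost term, which covers the lost hub term. By Lemma 6, the total penalty on the surviving proper ends does not increase, apart from the bundled exception.

(3) Here $\mu(b)=\eta w(b)$. The hub term loses this amount, a penalty $2h(b)$ disappears, and $\rho$ does not decrease.

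The proper neighbours of $b$ remain connected, so its cell $Q$ leaves at least one new cell $Q'$. Restoring $b$ to a cut shows that each such cell has $\lambda(Q')\ge\lambda(Q)-\mu(b)$. One new cell therefore limits the loss to $\mu(b)$, and a second contributes at least $\min(t,\lambda')$.

(4) A penalty $2h(b)$ disappears. The function $\rho$ falls by at most 1, and only for $u\le h(b)$. The hub term gains $\min(w(b),5t)$. Some cut is crossed only by $b$, so the active cell contributed at most $\min(t,\eta w(b))$. Finally,
$$\min(w(b),5t)-\min(t,\eta w(b))\ge\min(w(b)/2,4t).$$

(5) A penalty $8t$ disappears. The integral and the cell term each lose at most $t$. This proves the unbundled case.

For a bundled flip at $x$, let $\beta$ be the smaller of $t$ and the total weight of the hubs at $x$ and their stubs. The exceptional new penalty is at most $8(t-\beta)$. The cut isolating $x$ shows that the cell term loses at most $\beta$.

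Choose a hub $b$ at $x$, with stub $z$. The function $\rho$ falls only when $x$ is isolated in $\Gamma-B_u$. So the integral loses at most $h(b)\le\beta+(h(b)-c(z))^+$. The penalty of $z$ disappears, and hence $\Delta V\ge8\beta-2\beta\ge0$. ∎

### 4.4. Alice's strategy

Put
$$\Psi=V+5010\cdot(\text{total weight of Bob's steps so far}).$$
A step of Bob of weight $\omega$ raises $\Psi$ by at least $5000\omega$. A stub flip at $b$ raises it by at least $\min(5000\eta w(b),4t)$.

Alice plays in *rounds*, each starting at a decision position. She chooses a proper end $x$ of least cost $\ell$, and replaces $t$ by $\max(t,\ell)$. Let $\Psi_0$ be the resulting value of $\Psi$, and let $\lambda$ be the least cut value. Within the round, "original" refers to this moment. Unless stated otherwise, cuts and $\mu$-values are the original ones.

The round ends at the first later decision position with $\Psi\ge\Psi_0$. Call a decision position in the round, or the end of the record, *bad* if $\Psi<\Psi_0$ there. We give Alice a plan and prove, by induction along the record:

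> Every bad position is a decision position at which the plan is unfinished and can be continued.

This shows that the strategy is well defined, and that $\Psi$ is at least as large at the end of the record as at its start.

Let $p$ be the weight of Bob's steps so far in the round. A hub is *cleared* once its original stub has been removed. To clear a hub, Alice selects payments in its stub and then the step removing the stub. If $s(b)<t$, then $b$ has a stub, and her steps in clearing it lose at most $10\mu(b)$. They lose at most $10s(b)$ if she does not delete $b$.

By Lemma 6, until a bundled flip occurs, every end is an original stub or contains what remains of an original proper end. If $p<\ell$, an end of the latter kind has positive cost unless Alice has paid into it. Therefore:

> **(∗)** If $p<\ell$ and Alice has worked only on original stubs, then only original stubs and their hubs have been removed from $\Gamma$. Uncleared hubs retain their stubs, and the record has not ended.

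#### Case 1: $\lambda<\ell/20$

Fix a minimum cut, with crossing set $Y$. A *refinement* splits one of its sides into two nonempty parts. Call it *light* if its crossing hubs outside $Y$ form a set $Z$ with $\mu(Z)<\lambda/4$.

If there is no light refinement, the plan is to clear $Y$.

Otherwise fix one, and let $Y^*\subseteq Y$ consist of the hubs meeting all three parts. Each of the two new parts defines a cut of value at least $\lambda=\mu(Y)$. So the hubs of $Y$ missing that part have total $\mu$-value at most $\mu(Z)$. Hence $\mu(Y^*)>\lambda/2$. The plan is to clear $Y\cup Z$, leaving $Y^*$ until last.

Alice's steps lose at most $13\lambda<t$. At a bad position, Bob's steps have contributed less than this. So $p<\ell$, and (∗) applies. Let $E$ be the set of cleared hubs on which Alice did no work. Bob's steps have contributed at least $\min(5000\mu(E),4t)$, so $\mu(E)<\lambda/4$.

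Suppose the plan is finished. Let $j$ be the number of stub flips in the round. It is even, by parity. It is positive, because deleting all of $Y$ would disconnect the graph. So $j\ge2$.

Delete the cleared hubs and their stubs from the original $\Gamma$, in the order of clearing. Each of the $j$ hubs cleared by a flip separates two of its proper neighbours. Thus at least three components result, giving a refinement crossed only by cleared hubs. If the plan was just to clear $Y$, its additional crossing hubs lie in $E$. It is then light, a contradiction.

So the plan used a light refinement. As $\mu(E)<\mu(Y^*)$, the last cleared hub of $Y\cup Z$ lies in $Y^*$. Let $h^*$ be the largest original level of a cleared hub. For $h^*<u\le t$, perform the same deletions in the original $\Gamma-B_u$. No deletion reduces the number of components. Each of the $j$ flipped hubs increases it, and the last hub of $Y\cup Z$ increases it by at least 2.

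The number of components thus rises by at least $j+1$. Ignoring condensation, which does not affect $\rho$, the set $B_u$ has gained exactly the $j$ flipped hubs. So $\rho(u)$ has increased by at least 1.

Lemma 7 used only that $\rho(u)$ does not decrease for these $u$. We therefore gain an additional $t-h^*$. Lemma 7(3) or (4) supplies a further $h^*$. Hence $\Psi-\Psi_0\ge t-13\lambda>0$, a contradiction.

#### Cases 2 and 3: a short preparation

From now on, $\lambda\ge\ell/20$. Put $\delta=\ell/250$, so that $\lambda\ge12.5\delta$. The *price* of a cut at a crossing hub $b$ is its value minus $\eta w(b)$.

**Case 2.** Some cut has price less than $\delta$ at a hub $b^*$. The plan is to clear its other crossing hubs, and then $b^*$.

**Case 3.** Case 2 fails, but some bipartition of the proper nodes other than $x$ has a crossing set $Z$ with $\mu(Z)<\delta$. The plan is to clear $Z$.

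In both cases Alice's steps lose less than $10\delta$, provided she does not delete $b^*$. We verify this proviso as part of the induction. At a bad position $p<\delta$, so (∗) applies.

No stub flip has occurred. Otherwise, let $b$ be the hub of the first one. It crosses an original cut whose other crossing hubs had all been deleted. The price of this cut at $b$ is less than $2\delta$: the plan accounts for less than $\delta$, and Bob paid for the rest. Hence $\eta w(b)>\lambda-2\delta>\delta$. The flip then gained at least $4\ell$, contradicting badness.

In Case 2 the plan is therefore unfinished, since deletions preserve connectivity. Moreover, once the other crossing hubs are deleted, removing the stub of $b^*$ is a flip. This verifies the proviso.

In Case 3, suppose the plan is finished. Then $x$ has become a cut node. Its hubs originally lay in one cell, so some deletion split a cell.

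Every cut arising during the round has current value greater than $10\delta$. Indeed, a crossing hub with a new stub contributes at least $\ell-p$. If there is no such hub, extend the cut to an original cut by placing each new stub with a proper neighbour of its hub. This shows that its current value is at least $\lambda-\mu(Z)-p>10\delta$.

By Lemma 7(3), the split gained more than $10\delta$, a contradiction.

#### Case 4: none of the above

The plan is to pay off $x$ and remove it. Alice's payments lose at most $10\ell$, and we shall see that removing $x$ is a flip. So at a bad position, $p<\delta/2$.

As in (∗), every end other than $x$ and the original stubs has positive cost. This includes a possible exceptional end created by a bundled flip at $x$. That end either contains an original proper end or has cost at least $\lambda-p$. So the record has not ended, and every flip other than the removal of $x$ removes an original stub.

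No flip precedes the removal of $x$, since the first would exhibit a cut of price at most $p$, giving Case 2. Also, $x$ remains an end. Otherwise the hubs Bob deleted would include the crossing set of a bipartition as in Case 3. So the plan can be continued until $x$ is removed, by either player.

This removal is a flip. We need only check this when $x$ has become the stub of a hub $b'$. Originally $b'$ had no adjacent leaf, so every component of $\Gamma-b'$ contained at least two proper nodes. All these nodes are still present. Thus $b'$ now separates at least three components, including $\{x\}$.

Suppose the plan is finished. By parity, another flip has followed. Let $b$ be the hub of the first such flip, and let $E$ be the set of hubs deleted before it in this round. We obtain a bipartition of the original proper nodes other than $x$ that is crossed by $b$ and otherwise only by hubs of $E$. Bob's steps give
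$$\mu(E)+s(b)\le p<\delta/2.$$
Since Case 3 fails, $\eta w(b)>\delta/2$. So this flip gained at least $4\ell$.

Suppose $x$ was a leaf when removed, or its flip was bundled. Then some original proper node $y\ne x$ was adjacent to every hub still at $x$. Placing $x$ with $y$ extends our bipartition to a cut crossed only by hubs of $E\cup\{b\}$. Its price at $b$ is less than $\delta$, giving Case 2.

Hence the removal of $x$ was an unbundled proper flip, which gained at least $6t\ge6\ell$. Altogether,
$$\Psi-\Psi_0\ge-10\ell+6\ell+4\ell=0,$$
a contradiction. This completes the induction.

**Proof of Theorem 3.** Initially $t=0$, so $\Psi=V\ge\eta w(G_0)$. At the final single vertex, $V\le0$. Hence $5010P\ge\eta w(G_0)$. By (2), Alice collects at least
$$\frac{\eta}{2\cdot5010}\,w(B).$$
Since $B$ carries at least half of the original weight, this is at least a $10^{-9}$ fraction of the total. ∎
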